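\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\title{Bifurcations and the least entanglement of eigenstates in a smooth Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how weakly entangled a highly excited eigenstate of two coupled quartic oscillators can be. We prove a lower bound on the von Neumann entropy that holds for every eigenstate and depends only on the energy and on the linear stability of the channel orbit. If $N$ is the number of quanta, the bound is $\frac13\ln N$ at each bifurcation of this orbit and $\frac12\ln N$ wherever it is unstable, with an explicit crossover on both sides of a bifurcation. Both constants are optimal. No assumption is made about the dynamics in the chaotic sea. It follows that the entanglement minimum seen numerically near a pitchfork bifurcation cannot remain at the bifurcation as $N$ grows.
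\end{abstract}
\maketitle

\section{Introduction}

The entanglement of a stationary state is sensitive to the structure of the classical phase space. This is best understood for ground states, whose entanglement peaks when an equilibrium bifurcates \cite{hines}. In collective models of $N$ particles the entropy behaves as $-\frac14\ln|\delta|$ at a distance $\delta$ from the critical coupling, and as $\frac16\ln N$ at that coupling \cite{lambert,vidal}. Near an unstable periodic orbit, the growth of entanglement in time is governed by the Lyapunov exponents \cite{asplund,lerose}. For excited eigenstates, semiclassical calculations are available for coupled harmonic oscillators \cite{duan}.

Santhanam, Sheorey and Lakshminarayan \cite{ssl} studied a nonintegrable example, the coupled quartic oscillator. They followed eigenstates localized on the channel orbit \cite{ssl97}, with about $200$ quanta along it. Their numerical results show that the entropy of these states has minima near the pitchfork bifurcations of the orbit and maxima near its anti-pitchfork bifurcations. Generic states followed the random matrix value, which is $\ln N$ to leading order.

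How does the entropy at a bifurcation depend on the energy? Can an eigenstate remain nearly separable once the orbit is unstable, either by scarring it or by concentrating somewhere else? In this work we answer both questions. Let $\delta$ measure the stability of the channel orbit, with $\delta<0$ when it is stable, and let $0\le\kappa\le2/3$. We prove that \emph{every} eigenstate with $N$ quanta satisfies
\begin{equation}
\frac{S}{\ln N}\ \ge\ -o(1)+
\begin{cases}
\kappa/2, & \delta=-N^{-\kappa},\\
1/3, & |\delta|\le N^{-2/3},\\
1/2-\kappa/4, & \delta=+N^{-\kappa}.
\end{cases}
\label{intro}
\end{equation}
We also show that the values $\kappa/2$, $1/3$ and $1/2$ are attained by eigenstates, and that $1/2-\kappa/4$ is attained by quasimodes of infinite order. The precise statements are Theorems \ref{lower} and \ref{upper} in Sec.~\ref{main}.

Several ideas are borrowed. The operator norm of Sec.~\ref{bip} is related to the realignment criterion for entanglement \cite{realign}. Our comparison of a state with its evolved image resembles the entropic uncertainty argument of Anantharaman and Nonnenmacher \cite{an}. The logarithmic spreading of eigenfunctions near a hyperbolic orbit goes back to Colin de Verdi\`ere and Parisse \cite{cdvp}. To pass from quasimodes to eigenstates we vary a parameter, following Hassell \cite{hassell}; see also \cite{liz}.

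\section{Entanglement of a bipartite state}
\label{bip}

Let $\psi(x,y)$ be normalized, with Schmidt coefficients $\lambda_1\ge\lambda_2\ge\dots$ and entropy $S=-\sum\lambda_i\ln\lambda_i$. For an operator $A$ define
\begin{equation}
\|A\|_\otimes=\sup|\av{a\otimes b,\,A\,a'\otimes b'}|,
\end{equation}
where the supremum is over unit vectors. This norm is at most $\|A\|$, and it is not increased by contractions acting on one subsystem. If $A$ has kernel $A(x,y;x',y')$, then $\|A\|_\otimes$ is at most the norm of the \emph{realigned} operator, which has the same kernel but maps functions of $(y,y')$ to functions of $(x,x')$.

A state is strongly entangled if it is reproduced by a contraction for which this norm is small.

\begin{lemma}\label{crit}
Suppose that $\|A\|\le1$, $\Rea\av{\psi,A\psi}\ge1-\eta$ and $\|A\|_\otimes\le\eta\le1/25$. Then
\[
S\ge(1-5\sqrt\eta)\ln\bigl(\eta/\|A\|_\otimes\bigr).
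\]
\end{lemma}

\begin{proof}
Let $\psi_R$ be the sum of the first $\lfloor R\rfloor$ Schmidt terms, and let $W(R)=\|\psi_R\|^2$. The Cauchy--Schwarz inequality gives $|\av{\psi_{R'},A\psi_R}|\le\sqrt{RR'}\,\|A\|_\otimes$. Also $\|A^*\psi-\psi\|^2\le2\eta$. Expanding $\|\psi-A\psi_R-\psi_{R'}\|^2\ge0$ yields
\[
W(R)+W(R')\le1+2\sqrt{2\eta}+2\sqrt{RR'}\,\|A\|_\otimes .
\]
Put $l=2\ln(\eta/\|A\|_\otimes)$. For $RR'=e^l$ the right side is at most $1+5\sqrt\eta$. Since $\lambda_i\le1/i$,
\[
S\ge\sum_i\lambda_i\ln i\ge\tfrac12\int_0^l\bigl[2-W(e^s)-W(e^{l-s})\bigr]ds\ge\tfrac12\, l\,(1-5\sqrt\eta).\qedhere
\]
\end{proof}

For upper bounds we use the following fact. Here $p_x=-i\hbar\partial_x$ and $\hbar\to0$.

\begin{lemma}\label{rank}
If $\av{x^2+p_x^2}\le C$ and $\psi$ is within $o(1)$ of a vector of Schmidt rank $R$, then $S\le\ln R+o(\ln\hbar^{-1})$.
\end{lemma}

\begin{proof}
The weight $w=1-W(R)$ is $o(1)$. The normalized tail of the reduced density matrix has $\av{x^2+p_x^2}\le C/w$. Its entropy is therefore at most the thermal value, which is at most $\ln(C'/w\hbar)$. Hence $S\le\ln R+\ln2+w\ln(C'/w\hbar)$.
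\end{proof}

\section{The model and its bifurcations}

\subsection{Quartic oscillator}

The Hamiltonian is
\begin{equation}
H=p_x^2+p_y^2+V,\qquad V=x^4+y^4+\alpha x^2y^2,\qquad\alpha>0 .
\end{equation}
Rescaling both coordinates by $E^{1/4}$ does not change $S$. It turns an eigenstate of energy $E$ into a solution of $H\psi=\psi$ with Planck constant $\hbar=E^{-3/4}$. The number of quanta along a channel is proportional to $N=1/\hbar$. We write
\[
L=\ln(1/\hbar),\qquad r_x^2=x^2+p_x^2,\qquad r_y^2=y^2+p_y^2 .
\]

A quantity is \emph{small} if it is $O(\hbar^c)$ for some $c>0$, and \emph{negligible} if it is $O(\hbar^\infty)$. A \emph{quasimode} is a unit vector for which $(H-1)\psi$ is negligible. The \emph{weight} of a region of phase space is the expectation of a quantized smooth cutoff to it. We use the standard semiclassical calculus \cite{zworski}: Egorov's theorem, the sharp G{\aa}rding inequality, stationary phase, and Fourier integral operators (FIOs). It is often applied after a linear rescaling that makes the symbols bounded in $C^\infty$ and leaves the effective Planck constant small.

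\subsection{Bifurcations of the channel orbit}

The channel orbit is $y=p_y=0$, $x=x_0(t)$, where $\dot x_0^2=4(1-x_0^4)$. Let $T$ be its period. A second channel orbit is obtained by exchanging $x$ and $y$. Transverse displacements obey
\begin{equation}
\ddot y+4\alpha x_0^2\,y=0 .
\label{hill}
\end{equation}
The monodromy matrix $J$ over half a period has trace $2\sqrt2\cos(\frac\pi4\sqrt{1+4\alpha})$ \cite{yoshida}. Define
\begin{equation}
\delta=\tfrac14(\Tr J)^2-1=\cos\bigl(\tfrac\pi2\sqrt{1+4\alpha}\bigr).
\end{equation}
The orbit is linearly stable for $\delta<0$ and unstable for $\delta>0$. The zeros $\alpha_n=n(n+1)$ of $\delta$ are simple. As $\alpha$ increases, stability is lost at odd $n$ (pitchfork) and regained at even $n$ (anti-pitchfork). Our bound is expressed through
\begin{equation}
\omega=(|\delta|+\hbar^{2/3})^{1/2},\qquad
\Lambda=\begin{cases}1/\omega,&\delta\le0,\\ \sqrt{\omega/\hbar},&\delta\ge0.\end{cases}
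\label{Lambda}
\end{equation}

Introduce action-angle variables $(t,I)$ for the $x$ oscillator, so that its energy is $\mathcal E=(1+3I/4)^{4/3}$ and $x=\mathcal E^{1/4}x_0(t)$. Solving $H=1$ gives $I=-K(t,y,p_y)$, where
\begin{equation}
K=K_2+y^4+\tfrac18K_2^2-\tfrac12\alpha x_0^2y^2K_2+O(r_y^6),\qquad K_2=p_y^2+\alpha x_0^2y^2 .
\label{K4}
\end{equation}

In an unstable window $J^2$ has positive eigenvalues. At $\alpha_n$ it is unipotent. It is not the identity there, because $J=\pm1$ would force $d\Tr J/d\alpha=0$. Near any of these couplings $J^2$ thus has a smooth real logarithm. Floquet's theorem gives periodic linear canonical coordinates $z=(q,p)$, smooth in $\alpha$, in which
\begin{equation}
K=\sigma(p^2-\delta'q^2)+O(|z|^4),\qquad\sigma=\pm1 .
\label{floq}
\end{equation}
Here $\cosh(2T\sqrt{\delta'})=1+2\delta$, so $\delta'/\delta$ lies between positive constants. Replacing $\delta$ by $\delta'$ changes $\Lambda$ by a bounded factor, and we drop the prime.

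At $\alpha_n$ the line $p=0$ corresponds to a periodic solution $y_0(t)$ of Eq.~(\ref{hill}). Let $c_4q^4$ be the time average of the quartic part of $K$ on this line. Its sign fixes the side on which new orbits appear; these orbits were studied in \cite{brack}. The sign is needed only for Theorem \ref{upper}.

\begin{lemma}\label{sign}
For odd $n\ge3$ one has $\sigma c_4>0$.
\end{lemma}

\begin{proof}
Let a bar denote the time average. Differentiating the quadratic part of $K$ in $\alpha$ and averaging on $p=0$ gives $-\sigma\,d\delta/d\alpha=\overline{x_0^2y_0^2}>0$. Hence $\sigma=-1$ for odd $n$, and we must show that $c_4<0$.

Put $m_j=\overline{x_0^jy_0^4}$, $\mathcal P=\alpha x_0^2y_0^2$ and $\mathcal Q=\dot y_0^2/4$. By Eq.~(\ref{K4}),
\[
8c_4=8m_0+\overline{\mathcal Q^2-2\mathcal{PQ}-3\mathcal P^2}.
\]
The time derivatives of $y_0\dot y_0^3$, $x_0^2y_0^3\dot y_0$ and $y_0^3\dot y_0$ have mean zero, and $d^2(x_0^2)/dt^2=8-24x_0^4$. This gives
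\[
\overline{\mathcal Q^2}=3\,\overline{\mathcal{PQ}},\qquad
\overline{\mathcal{PQ}}=\tfrac13\alpha^2m_4+\tfrac16\alpha(m_0-3m_4),\qquad
\overline{y_0^2\dot y_0^2}=\tfrac43\alpha m_2 .
\]
Therefore $48c_4=(48+\alpha)m_0-\alpha(16\alpha+3)m_4$.

For $\alpha=12$ we have $y_0\propto x_0\dot x_0$. A beta integral gives $m_4/m_0=1/3$, so $c_4=-15m_0$.

For $\alpha\ge30$, integrate by parts and use $|\dot x_0|\le2$:
\[
m_0-3m_4=-\overline{x_0\dot x_0y_0^3\dot y_0}\le\sqrt{16\alpha/3}\;m_2\le\sqrt{16\alpha m_0m_4/3}.
\]
If $c_4\ge0$, then $m_4/m_0\le(48+\alpha)/16\alpha^2$. The last display then gives $1\le0.017+\sqrt{78/90}$, which is false.
\end{proof}

\section{Structure of the eigenstates}

We now build the operator required by Lemma \ref{crit}, one region of phase space at a time. Fix a sequence of eigenstates or quasimodes $\psi$ with $\hbar\to0$ and $\alpha\to\alpha_*>0$. We pass to subsequences freely. We may assume that $\delta$ has a fixed sign and that $\omega^2=\hbar^{\kappa+o(1)}$, with $0\le\kappa\le2/3$. There are two cases:
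\begin{itemize}
\item[(i)] $\delta>0$ and $\kappa<2/3$. Then $\Lambda=\hbar^{-1/2+\kappa/4+o(1)}$.
\item[(ii)] $\delta\le0$ or $\kappa=2/3$. Then $\Lambda=\hbar^{-\kappa/2+o(1)}$.
\end{itemize}
In case (ii) we assume $\kappa>0$, since otherwise there is nothing to prove. Thus $\delta_*=\lim\delta\ge0$ in both cases.

Let $\pi_x$ be the weight of $\{r_y\le\hbar^\epsilon\}$ in the limit $\hbar\to0$ followed by $\epsilon\to0$. This is the weight carried by the $x$ channel. Define $\pi_y$ in the same way.

\subsection{Away from the channels}

Let $\gamma=\hbar^\epsilon$, with $\epsilon>0$ fixed and sufficiently close to zero. Let $f=f_1(x,p_x)f_2(y,p_y)$ quantize a cutoff with values in $[0,1]$. The cutoff equals $1$ when $|x|,|p_x|,|y|,|p_y|$ all lie in $[2\gamma^4,2]$, and it vanishes unless they all lie in $[\gamma^4,3]$. Put
\begin{equation}
A_0=f\int\varphi(\tau)\,e^{i\tau(1-H)/\hbar}\,d\tau\;f ,
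\end{equation}
where $\varphi\ge0$ is a fixed smooth bump of unit mass, rescaled to the interval $[\gamma^{17},2\gamma^{17}]$.

\begin{lemma}\label{far}
One has $\|A_0\|\le1+o(1)$, $\ \|A_0\|_\otimes\le\hbar^{1/2-C\epsilon}$, and $\Rea\av{\psi,A_0\psi}\ge1-\pi_x-\pi_y-o(1)$.
\end{lemma}

\begin{proof}
The first claim is clear. For the third, $\|(H-1)f\psi\|\le C\hbar\gamma^{-4}$, so $\av{\psi,A_0\psi}=\|f\psi\|^2+O(\gamma^{13})$. We must show that the part of $\{r_x,r_y\ge\gamma\}$ where $f\ne1$ has weight $o(1)$. By Egorov's theorem it suffices to bound the time that a trajectory spends there during a unit interval.

In that interval $r_y$ changes by a bounded factor. The polar angle of $(y,p_y)$ moves monotonically, with the bounded speed $[2p_y^2+4y^4+2\alpha x^2y^2]/r_y^2$. This speed is at least $cr_y^2$. The conditions $|y|\le2\gamma^4$ and $|p_y|\le2\gamma^4$ confine the angle to sectors of width $C\gamma^4/r_y$. They therefore hold for a time at most $C\gamma^4/r_y^3\le C\gamma$. The same argument applies to $x$.

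For the second claim, modify $V$ outside a large ball; this has a negligible effect. For short times the propagator has kernel $(\hbar\tau)^{-1}a\,e^{i\mathcal R_\tau/\hbar}$ \cite{fujiwara}, where $a$ is smooth and
\[
\mathcal R_\tau=\frac{|\mathbf d|^2}{4\tau}-\tau\int_0^1V(\mathbf r'+s\mathbf d)\,ds+\tau^3\times(\text{smooth}),\qquad\mathbf d=\mathbf r-\mathbf r'.
\]
Write $(p_x,p_y)=\mathbf d/2\tau$. The factors $f$ allow us to restrict this kernel to $|x|,|y|,|p_x|,|p_y|\in[\gamma^4/2,4]$. They can then be discarded, since they are product operators. Stationary phase in $\tau$ gives a kernel $\hbar^{-1/2}a_1e^{i\mathcal R/\hbar}$. Here $\mathcal R$ is the critical value of $\mathcal R_\tau+\tau$, and each derivative of $a_1$ and $\mathcal R$ is bounded by a power of $1/\gamma$.

Let $X=(x,x')$, $Y=(y,y')$ and $\mathbf e=(1,-1)$. Then
\begin{gather*}
\partial_X\partial_Y\mathcal R_\tau=-\frac{\tau V_{xy}}6\begin{pmatrix}2&1\\1&2\end{pmatrix}+O(\tau^2),\qquad
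\partial_\tau^2\mathcal R_\tau=\frac{2|\mathbf p|^2}\tau+O(\tau),\\
\partial_X\partial_\tau\mathcal R_\tau=-p_x\mathbf e/\tau+O(1),\qquad
\partial_Y\partial_\tau\mathcal R_\tau=-p_y\mathbf e/\tau+O(1).
\end{gather*}
Eliminating $\tau$ subtracts a matrix of rank one from the first of these. Hence
\begin{equation}
\det\partial_X\partial_Y\mathcal R=\frac{4\alpha\,xy\,p_xp_y+O(\tau)}{2|\mathbf p|^2+O(\tau^2)}+O(\tau^2),
\end{equation}
which has modulus at least $c\gamma^{16}$.

H\"ormander's estimate \cite{hormander} states that a kernel $a_1e^{i\mathcal R/\hbar}$ on $\mathbb R^2\times\mathbb R^2$, compactly supported and with nondegenerate mixed Hessian, defines an operator of norm $O(\hbar)$. Its proof uses finitely many integrations by parts. After subdivision into boxes whose side is a power of $\gamma$, the constant is thus at most $\gamma^{-C}$. The realigned operator has norm at most $\gamma^{-C}\hbar^{1/2}$.
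\end{proof}

\subsection{Near a channel}
\label{near}

A microlocally unitary FIO quantizes the action-angle map of the $x$ oscillator \cite{vungoc}. It acts on $x$ alone, and takes $\psi$ near the channel to a function of $(t,y)$ that is periodic in $t$ up to a constant phase. In this representation $I=-i\hbar\partial_t$, and near the orbit
\begin{equation}
H-1=Q^*\,[I+\hat K(t)]\,Q
\label{factor}
\end{equation}
up to a negligible error. Here $\hat K(t)$ is self-adjoint, acts on $y$, and has principal symbol $K$. The principal symbol $Q_0$ of $Q$ equals $1$ on the orbit.

To see this, note that the principal symbol of $H-1$ factors as $Q_0^2(I+K)$. Suppose the error in Eq.~(\ref{factor}) has leading term $\hbar^jR$. Taylor's formula at $I=-K$ gives $R/Q_0^2=R_1(I+K)+R_2(t,y,p_y)$. Adding $\hbar^jQ_0R_1/2$ to $Q$ and $\hbar^jR_2$ to $\hat K$ removes that term. All symbols remain even in $(y,p_y)$.

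We absorb the value of the symbol of $\hat K$ at the origin into a phase depending on $t$. In the coordinates (\ref{floq}) the symbol is then
\begin{equation}
\sigma(p^2-\delta q^2)+O(|z|^4+\hbar|z|^2).
\label{Khat}
\end{equation}
Cut off the last term outside a fixed neighborhood of the origin.

The function $\chi=Q\psi$ solves $i\hbar\,\partial_t\chi=\hat K\chi$ near the orbit. On $\{r_y\le\hbar^\epsilon\}$ it differs from $\psi$ by $o(1)$. Thus, microlocally near $z=0$ and up to negligible errors,
\begin{equation}
\chi(t)=T^{-1/2}\,U(t)\phi,\qquad M\phi=\phi .
\label{mono}
\end{equation}
Here $\phi$ is a bounded, compactly microlocalized function of $q$. The unitary $U(t)$ propagates it for a time $t$ and returns it to the variable $y$. The operator $M$ is the propagator of (\ref{Khat}) over one period, times a constant phase.

For an operator $B$ on functions of $q$, define
\begin{equation}
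(A_Bg)(t)=\frac1T\int_0^Tw(t)\,U(t)BU(t')^*\,w(t')\,g(t')\,dt' .
\end{equation}
The cutoff $w$ takes values in $[0,1]$ and has mean $\overline w\ge1-\eta$. It vanishes near the endpoints and near the finitely many zeros of $x_0y_+y_-$. Here $y_\pm$ are the solutions of Eq.~(\ref{hill}) at $\alpha_*$ that correspond to the invariant lines $p=\pm\sqrt{\delta_*}\,q$. Clearly $\|A_B\|\le\|B\|$. If $B$ is bounded and microlocalized in $|z|\le\hbar^\epsilon$, then Eq.~(\ref{mono}) gives
\begin{equation}
\av{\psi,A_B\psi}=\overline w^{\,2}\av{\phi,B\phi}+o(1).
\label{AB}
\end{equation}

We call $B$ \emph{elementary} if, in variables $Y=q/r$ and $Y'=q'/r'$, its kernel is
\begin{equation}
\beta^{1/2}a(Y,Y')\exp i\Bigl[\frac{\Phi(Y)}h-\frac{\Phi'(Y')}{h'}+\beta\Psi(Y,Y')\Bigr],\qquad h=\frac\hbar{r^2},\quad h'=\frac\hbar{r'^2},
\label{elem}
\end{equation}
up to a negligible operator, with the following properties.
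\begin{itemize}
\item The numbers $r,r',h,h',\beta h,\beta h'$ are small.
\item The functions $a$ and $\Psi$ are bounded in $C^\infty$, and $a$ is supported in $1/C\le|Y|,|Y'|\le C$.
\item Each of $\Phi,\Phi'$ tends in $C^\infty$ to one of the functions $\pm\sqrt{\delta_*}\,Y^2/2$.
\end{itemize}
The phases are real.

\begin{lemma}\label{key}
If $B$ is elementary, then $\|A_B\|_\otimes\le C\sqrt{\beta hh'}$, up to a negligible term.
\end{lemma}

\begin{proof}
At the scale $r$, the operator $U(t)$ is an FIO with Planck constant $h$, smooth in $t$. Its canonical map tends to the linearized flow at $\alpha_*$. That flow takes an invariant line to $p_y=b(t)y$, where $b=\dot y_\pm/2y_\pm$. By Eq.~(\ref{hill}),
\[
\dot b=-2b^2-2\alpha_*x_0^2 .
\]
On the support of $w$, therefore, $b$ is smooth and $\dot b$ is bounded away from zero.

Apply stationary phase first in $Y$, with parameter $h$, and then in $Y'$, with parameter $h'$. The terms $\beta h\Psi$ and $\beta h'\Psi$ are small smooth perturbations of the two phases. So the kernel of $A_B$ again has the form (\ref{elem}), with smooth dependence on $t$ and $t'$. Now $Y=y/r$ and $\Phi(t,Y)\to b(t)Y^2/2$, and likewise for $\Phi'$. In particular $\partial_t\partial_Y\Phi$ and $\partial_{t'}\partial_{Y'}\Phi'$ are bounded away from zero. A fixed partition of unity lets us assume that the amplitude is supported in a box on which they have constant signs.

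Let $\mathcal T$ be the realigned operator, from functions of $(Y,Y')$ to functions of $(t,t')$. The kernel of $\mathcal{TT}^*$ at $(t,t';s,s')$ is $\beta$ times an oscillatory integral over $(Y,Y')$. Put
\[
\Delta=|t-s|/h+|t'-s'|/h'.
\]
All derivatives of the phase of this integral are $O(\Delta)$. Its gradient is at least $c\Delta$, because the contribution of $\Psi$ is $o(\Delta)$. Three integrations by parts bound the kernel by $C\beta(1+\Delta)^{-3}$. Schur's test gives $\|\mathcal T\|^2\le C\beta hh'$.
\end{proof}

It remains to reproduce $\phi$ by a contraction that is a short sum of elementary operators.

\subsection{Logarithmic variables}

The state $\phi$ may be spread over many scales. To describe this, let $(u,v)$ be a canonical pair with Planck constant $\hbar^{\ell+o(1)}$, $\ell>0$, and set
\begin{equation}
\xi=-\ln|\hat u|/L,\qquad\zeta=-\ln|\hat v|/L .
\end{equation}
Burnol \cite{burnol} showed that the commutator of $\ln|\hat u|$ and $\ln|\hat v|$ is bounded. By dilation invariance its norm does not depend on the Planck constant. Hence $[f(\xi),g(\zeta)]=O(L^{-2})$ for $f,g\in C_c^\infty$. Along a subsequence there is then a positive measure $\nu$ with
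\begin{equation}
\av{\phi,f(\xi)g(\zeta)\phi}\to\int f(\xi)g(\zeta)\,d\nu .
\end{equation}

The measure is supported in $\xi+\zeta\le\ell$. Indeed, if $f\otimes g$ is supported beyond this line, the Hilbert--Schmidt norm of $f(\xi)g(\zeta)$ tends to zero. The same estimate shows that no mass escapes to infinity, since the phase space support of $\phi$ is polynomially bounded.

From now on $\nu$ denotes this measure for $(u,v)=(q,p)$, with $\ell=1$. Its mass in the open quadrant $\xi,\zeta>0$ is $\pi_x$. In case (i) we call $\{\xi>\kappa/2,\ \zeta>\kappa\}$ the \emph{core}; there $|q|\ll\sqrt\delta$ and $|p|\ll\delta$. In case (ii) the core is empty. Let $\pi_c$ be its mass.

\subsection{Slow motion near a bifurcation}

If $\kappa=0$, the core is the whole quadrant. In this subsection assume $\kappa>0$, so that $\delta_*=0$.

Put $\omega_r=\max(r,\omega)$. Substitute $q=rY$ and $p=r\Omega P$, and measure time in units of $1/\Omega$. The Planck constant becomes $\hbar/r^2\Omega$. The Hamiltonian (\ref{Khat}) becomes $\sigma P^2+O(\omega_r^2/\Omega^2)$, with all derivatives in $(Y,P)$, on bounded sets.

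Call $(r,\Omega)$ \emph{admissible} if $\Omega$, $\omega_r/\Omega$ and $\hbar/r^2\Omega$ are small. For such a pair and $kT\Omega\le1$, the operator $M^k$ is an FIO. Its canonical map differs by a small amount from the free motion
\begin{equation}
(Y,P)\mapsto(Y+2\sigma kT\Omega P,\;P).
\label{free}
\end{equation}
Moreover $M^k\phi=\phi$ microlocally on bounded sets, by iteration of Eq.~(\ref{mono}).

\begin{lemma}\label{align}
In the open quadrant, $\nu$ is supported in $\zeta\ge\xi+\min(\xi,\kappa/2)$.
\end{lemma}

\begin{proof}
Suppose a point $(\xi_0,\zeta_0)$ of the quadrant, with $\xi_0+\zeta_0\le1$, violates the inequality. Choose $\xi'$ slightly below $\min(\xi_0,\zeta_0)$, so that $\zeta_0<\xi'+\min(\xi',\kappa/2)$. Put $r=\hbar^{\xi'}$. For each dyadic value of $r\Omega$ whose exponent is close to $\zeta_0$, the pair $(r,\Omega)$ is admissible.

A neighborhood of $(\xi_0,\zeta_0)$ is covered by the $O(L)$ corresponding strips $\{|Y|\le L^{-3},\ 1\le|P|\le2\}$. By Eq.~(\ref{free}), each strip has at least $cL^2$ disjoint images under powers of $M$. By Egorov's theorem these have equal weights, up to small errors. Each strip thus has weight $O(L^{-2})$, and the neighborhood has weight $O(1/L)$.
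\end{proof}

Set $\xi_1=\kappa/2$ in case (i), and $\xi_1=1/2-\kappa/4$ in case (ii). Lemma \ref{align} and the inequality $\xi+\zeta\le1$ show that the mass of the quadrant outside the core lies in $0<\xi\le\xi_1$.

\begin{lemma}\label{slow}
Given $\eta>0$, for all sufficiently small $\epsilon$ there is a contraction $B_1$, supported in $|q|\ge\hbar^{\xi_1+\epsilon}$, with
\[
\Rea\av{\phi,B_1\phi}\ge\pi_x-\pi_c-\eta-o(1).
\]
It is a sum of $O(L)$ elementary operators with $\sqrt{\beta hh'}\le\hbar^{-C\epsilon}/\Lambda$.
\end{lemma}

\begin{proof}
Choose a smooth $f$ supported in $1\le|Y|\le4$ with $\sum_rf(q/r)^2=1$, the sum being over all dyadic $r$. Let $g$ be a cutoff to $|P|\le2$ that equals $1$ near zero. For dyadic $r\in[\hbar^{\xi_1+\epsilon},\hbar^{4\epsilon}]$ take $\Omega=\hbar^{-3\epsilon}\omega_r$ and $k=\lfloor1/T\Omega\rfloor$. These pairs are admissible, because $2\xi_1+\kappa/2\le1$. Define
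\[
B_1=\sum_rf(q/r)\,M^k\,g(p/r\Omega)\,f(q/r).
\]
This is a contraction since $\sum_r f(q/r)^2\le1$.

By Eq.~(\ref{free}), each term is elementary with $\Phi=\Phi'=0$, $\beta=r^2\Omega/\hbar$ and $\Psi\to\sigma(Y-Y')^2/4$. Thus $\sqrt{\beta hh'}=\sqrt{\hbar\Omega}/r$. This decreases with $r$, and at the lowest $r$ it is at most $\hbar^{-C\epsilon}/\Lambda$.

By Egorov's theorem and Eq.~(\ref{mono}), $\av{\phi,B_1\phi}$ equals, up to $o(1)$, the sum over $r$ of the expectations of $f(Y+2\sigma P)g(P)f(Y)$. For fixed $\eta'>0$ the sets $\{1\le|Y|\le4,\ \eta'\le|P|\le2\}$ have total weight $o(1)$. This is because their exponents approach a compact part of the curve $\zeta=\xi+\min(\xi,\kappa/2)-3\epsilon$, which lies outside the support of $\nu$. We may therefore set $P=0$ in the first factor. The result is at least $\nu\{4\epsilon<\xi\le\xi_1,\ \zeta>0\}-o(1)$, and this mass tends to $\pi_x-\pi_c$ as $\epsilon\to0$.
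\end{proof}

\subsection{Passage near the unstable orbit}

Very close to an unstable orbit a wave may carry little entanglement. But it has to arrive there and leave again. We pair each incoming part of the state with the outgoing part that it becomes half a passage later.

\begin{lemma}\label{hyp}
In case (i), given $\eta>0$, there are $\epsilon_1>0$ and an operator $B_2$, microlocalized in $|q|\le\hbar^{\epsilon_1}\sqrt\delta$, with
\[
\|B_2\|\le1+o(1),\qquad\Rea\av{\phi,B_2\phi}\ge\pi_c-\eta-o(1).
\]
It is a sum of $O(L^2)$ elementary operators with $\sqrt{\beta hh'}\le\hbar^{-o(1)}/\Lambda$.
\end{lemma}

\begin{proof}
\emph{Normal form.} Put $q=\sqrt\delta\,\tilde q$, $p=\delta\tilde p$, and
\[
u=(\tilde q+\sigma\tilde p)/\sqrt2,\qquad v=(\tilde p-\sigma\tilde q)/\sqrt2 .
\]
The Planck constant is now $\tilde\hbar=\hbar\delta^{-3/2}=\hbar^{\ell+o(1)}$, with $\ell=1-3\kappa/2>0$. In the time $\tau=\sqrt\delta\,t$ the Hamiltonian is $2uv$ plus terms of degree at least four, where $\tilde\hbar$ counts as degree two. Their coefficients are uniformly bounded.

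We use the quantum Birkhoff procedure \cite{gp}. Its uniformity needs checking, since the period $T\sqrt\delta$ may tend to zero. A term $n(\tau)u^iv^j\tilde\hbar^l$ with $i\ne j$ is removed by a generator whose coefficient $n_1$ solves $dn_1/d\tau+2(i-j)n_1=\pm n$. The periodic solution and its derivative are bounded by $C\sup|n|$, whatever the period. The terms that remain are functions of $D=(\hat u\hat v+\hat v\hat u)/2$, and so commute at different times. Borel summation gives
\[
M=FM_0F^*,\qquad M_0=e^{i\theta}\exp\{-iT\sqrt\delta\,[2D+G(D)]/\tilde\hbar\},
\]
with a negligible error on $|u|+|v|\le\hbar^\epsilon$ for every $\epsilon>0$. The unitary $F$ is generated by uniformly smooth symbols of degree at least four. The function $G$ is $O(D^2+\tilde\hbar|D|)$. We cut it off to $|D|\le L^{-2}$, so that $G'=O(L^{-2})$.

\emph{Invariance.} Let $\phi_0=F^*\phi$, and let $\nu_0$ be its measure for the pair $(u,v)$. The open quadrant has $\nu_0$-mass $\pi_c$. Given $s>0$, choose $k$ so that $\mu=e^{2kT\sqrt\delta}$ equals $\hbar^{-s}$ up to a bounded factor. Since $D$ generates dilations,
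\begin{equation}
M_0^{-k}\xi M_0^k=\xi-s+o(1),\qquad M_0^{-k}\zeta M_0^k=\zeta+s+o(1).
\label{shift}
\end{equation}

Let $f\otimes g$ be supported in a closed rectangle inside $\{s<\xi<\ell,\ \zeta>0\}$. Up to a negligible error, the range of $f(\xi)g(\zeta)$ lies in $|u|\le\hbar^{s+2\epsilon}$, $|v|\le\hbar^{2\epsilon}$ for some $\epsilon>0$. Its images under $M_0^j$, $0\le j\le k$, therefore stay in $|u|+|v|\le\hbar^\epsilon$, where $M_0\phi_0=\phi_0$. Telescoping gives
\begin{equation}
g(\zeta)f(\xi)\,(M_0^{-k}-1)\phi_0=o(1).
\label{tele}
\end{equation}
By Eqs.~(\ref{shift}) and (\ref{tele}), $\nu_0$ is invariant under translations along $(-1,1)$ inside the open quadrant. It is thus uniform along each segment $\xi+\zeta=\text{const}$.

\emph{Pairing.} Divide the quadrant into strips $2s-\eta'<\xi+\zeta<2s$ whose edges have zero mass. In the strip labelled $s$, call a point \emph{incoming} if $\xi>s$. Its \emph{partner} $(\xi-s,\zeta+s)$ lies in the same strip and is not incoming. Incoming points and their partners cover each segment except for an interval of $\xi$ shorter than $\eta'$. As $\eta'\to0$, the mass of each of the two sets therefore tends to $\pi_c/2$.

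At an incoming point of the support of $\nu_0$ we have
\begin{equation}
s<\xi<\ell,\qquad\zeta>0,\qquad(\xi-s)+\zeta<\min(s,\ell/2).
\label{open}
\end{equation}
These conditions are open. Choose finitely many disjoint closed rectangles $R$ of incoming points on which they hold. Choose cutoffs $f_R\otimes g_R$ supported in them, with values in $[0,1]$ and with $2\sum_R\int f_Rg_R\,d\nu_0\ge\pi_c-\eta$. Define
\[
B_R=f_R(\xi+s)\,M_0^k\,g_R(\zeta),\qquad B_2=F\sum_R(B_R+B_R^*)F^* ,
\]
where $s$ and $k$ belong to the strip containing $R$.

By Eq.~(\ref{shift}), $B_R=M_0^kf_R(\xi)g_R(\zeta)+o(1)$. The rectangles and their translates are all disjoint, so $\|B_2\|\le1+o(1)$. By Eq.~(\ref{tele}), $\av{\phi_0,B_R\phi_0}\to\int f_Rg_R\,d\nu_0$. This proves the two inequalities.

\emph{Kernels.} Split the cutoffs in $B_R$ dyadically, with $|u|\sim\tilde r$ on the left and $|v|\sim\tilde r'$ on the right. There are $O(L^2)$ terms. Up to a phase, $M_0^k$ is the dilation by $\mu$ followed by $\mathcal G=\exp[-ikT\sqrt\delta\,G(D)/\tilde\hbar]$. The operator $\mathcal G$ moves $\ln|u|$ by $o(1)$, so a wider cutoff in $u$ may be inserted to its right.

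From the $v$ representation to the $u$ representation, the dilation has kernel $(2\pi\mu\tilde\hbar)^{-1/2}e^{iuv'/\mu\tilde\hbar}$. In the variables $Y=u/\tilde r$ and $Y'=v'/\tilde r'$ this is
\[
(\beta/2\pi)^{1/2}e^{i\beta YY'},\qquad\beta=\tilde r\tilde r'/\mu\tilde\hbar .
\]
Put $\tilde h=\tilde\hbar/\tilde r^2$ and $\tilde h'=\tilde\hbar/\tilde r'^2$. By (\ref{open}), the numbers $\tilde r,\tilde r',\tilde h,\tilde h',\beta\tilde h,\beta\tilde h'$ are small, and $\mu\tilde r\tilde r'\ge1$.

At these scales $\mathcal G$ and $F$ are FIOs whose canonical maps tend to the identity. The return to the $\tilde q$ representation takes the lines $v=0$ and $u=0$ to $\tilde p=\pm\tilde q$. Stationary phase, as in Lemma \ref{key}, shows that each term is elementary. Its scales are $r=\sqrt\delta\,\tilde r$ and $r'=\sqrt\delta\,\tilde r'$, so $h=\sqrt\delta\,\tilde h$ and $h'=\sqrt\delta\,\tilde h'$. Finally,
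\begin{equation}
\sqrt{\beta hh'}=\hbar^{1/2}\delta^{-1/4}(\mu\tilde r\tilde r')^{-1/2}\le\hbar^{1/2}\delta^{-1/4}.
\end{equation}
Adjoints of elementary operators are elementary, which completes the proof.
\end{proof}

\section{Entanglement entropy across the bifurcations}
\label{main}

\subsection{The lower bound}

We can now prove the main result, with $\Lambda$ as in Eq.~(\ref{Lambda}).

\begin{theorem}\label{lower}
Uniformly for $\alpha$ in compact subsets of $(0,\infty)$, every normalized solution of $H\psi=\psi$ satisfies
\begin{equation}
S\ge\ln\Lambda-o(\ln\hbar^{-1})\qquad(\hbar\to0).
\end{equation}
The same bound holds for quasimodes.
\end{theorem}

\begin{proof}
It suffices to prove that every sequence of states has a subsequence obeying the bound. We may therefore use the setting of the preceding section. Fix $\eta>0$.

First choose $B_2$ by Lemma \ref{hyp}, or $B_2=0$ in case (ii). Next choose $B_1$ by Lemma \ref{slow}, with $\epsilon\ll\min(\eta,\epsilon_1)$, or $B_1=0$ if $\kappa=0$. The two operators are microlocalized in disjoint regions, so $B=B_1+B_2$ has norm at most $1+o(1)$. Do the same for the $y$ channel. Last, choose $A_0$ by Lemma \ref{far}, with its $\epsilon$ so small that $A_0$ is microlocally disjoint from both channel operators $A_B$.

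The sum $A$ of these three operators has $\|A\|\le1+o(1)$. By Lemma \ref{far} and Eq.~(\ref{AB}), $\Rea\av{\psi,A\psi}\ge1-C\eta$. By Lemmas \ref{far} and \ref{key}, together with $\Lambda\le C\hbar^{-1/2}$, we have $\|A\|_\otimes\le\hbar^{-C\eta}/\Lambda$. Divide $A$ by $1+o(1)$ and apply Lemma \ref{crit}. This gives
\[
S\ge(1-C\sqrt\eta)(\ln\Lambda-C\eta L),
\]
and $\eta$ was arbitrary.
\end{proof}

Equation (\ref{intro}) follows. For fixed $\alpha$, every eigenstate has $S\ge(\frac12-o(1))\ln N$ if the orbit is unstable, and $S\ge(\frac13-o(1))\ln N$ if $\alpha=\alpha_n$.

\subsection{States that attain the bound}

\begin{theorem}\label{upper}
Fix $m\ge1$ and $0<\kappa<2/3$, and let $\hbar\to0$ in one of these regimes:
\begin{itemize}
\item[(a)] $\alpha\to\alpha_n$ for any $n\ge1$, with $\delta=-\hbar^\kappa$;
\item[(b)] $|\alpha-\alpha_n|\le C\hbar^{2/3}$, with $n\ge3$ odd;
\item[(c)] $\alpha\in(2,6)$ is fixed and lies outside a certain countable set.
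\end{itemize}
Then, at some coupling within $O(\hbar^m)$ of $\alpha$, there is an eigenstate of energy $1+o(1)$ with $S=\ln\Lambda+o(L)$. In the regime
\begin{itemize}
\item[(d)] $\alpha\to\alpha_n$ with $n\ge3$ odd and $\delta=+\hbar^\kappa$,
\end{itemize}
there are quasimodes of energy $1+o(1)$ with $S=\ln\Lambda+o(L)$.
\end{theorem}

\begin{proof}
By Theorem \ref{lower}, only upper bounds are needed.

\emph{Approximate eigenstates.} At $\delta=0$ the Poisson bracket with $\sigma(p^2-\delta q^2)$ is nilpotent on polynomials of bounded degree. Near $\alpha_n$, the sum of $\partial_t$ and this bracket is therefore invertible on nonzero Fourier modes. To any finite order, averaging replaces (\ref{Khat}) by a time-independent polynomial
\[
\bar K=\sigma(p^2-\delta q^2)+c_4q^4+O(|p||z|^3+|\delta|q^4+|z|^6+\hbar|z|^2),
\]
up to a constant of order $\hbar$.

Put $r=\sqrt{\hbar/\omega}$, $q=q_0+rY$ and $p=p_0+r\omega P$. In (a) and (b) take $(q_0,p_0)=0$. In (d) take a minimum of $\sigma\bar K$ with $q_0\asymp\omega$, which exists by Lemma \ref{sign}. Up to a constant, $\sigma\bar K/\hbar\omega$ is a Schr\"odinger operator with unit Planck constant, plus a polynomial with small coefficients. Its potential is harmonic in (a) and (d). In (b) it is
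\[
-\delta\omega^{-2}Y^2+\sigma c_4\hbar\omega^{-3}Y^4,
\]
which is uniformly confining by Lemma \ref{sign}. In each case the ground state is simple, with a uniform gap. Rayleigh--Schr\"odinger theory gives an approximate eigenvector of $\bar K$ to any order, uniformly Schwartz in $Y$. Its eigenvalue $\varepsilon_0$ depends smoothly on the parameters.

In (c), rotate the axes by $45^\circ$ to coordinates $(\tilde x,\tilde y)$. After rescaling, $H$ keeps its form, with coupling $\tilde\alpha=(12-2\alpha)/(2+\alpha)\in(0,2)$. The diagonal orbits become stable channel orbits. Exclude the countably many couplings at which the rotation number is rational. The Birkhoff normal form then gives the usual Gaussian beams \cite{ralston,gp}, with $r=\sqrt\hbar$, to any finite order and smoothly at nearby couplings. In this case the next two steps are carried out in the rotated coordinates.

\emph{Quantization.} Perform the reduction of Sec.~\ref{near} at a variable energy $E$. The solution closes after one period when
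\[
\oint p_x\,dx-T\varepsilon_0+O(\hbar)\in2\pi\hbar\mathbb Z .
\]
The left side has $E$-derivative $T+o(1)$. In (a)--(c) its $\alpha$-derivative is $O(r^2)$. On an interval of couplings of length $\hbar^m$ we thus obtain a function $E_0(\alpha)=1+O(\hbar)$, with $|E_0'|\le C_1r^2$, that is within $\hbar^{m+4}$ of the spectrum.

\emph{Eigenstates in (a)--(c).} The analytic eigenvalue branches satisfy $E_j'=\av{x^2y^2}_j\ge0$. At most $C\hbar^{-2}$ of them lie below $2$. Suppose that every branch had $E_j'>2C_1r^2$ whenever $|E_j-E_0|\le\hbar^{m+4}$. Each branch would cross this window at most once. Since $r^2\ge c\hbar$, it would stay there for a range of couplings of length $O(\hbar^{m+3})$. These ranges could not cover an interval of length $\hbar^m$. So at some coupling there is an eigenstate with $\av{x^2y^2}\le2C_1r^2$.

Near the energy shell, the average of $x^2y^2$ over a unit time is at least $cr_x^2r_y^2$. This follows by compactness, since $x/r_x(0)$ and $y/r_y(0)$ solve linear equations with bounded coefficients and have isolated zeros. Egorov's theorem and the G{\aa}rding inequality give
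\begin{equation}
\av{\hat r_x^2\,\hat r_y^2}\le Cr^2 .
\label{nn}
\end{equation}

\emph{Entropy in (a) and (b).} On the energy shell $r_x^2+r_y^2\ge c$. By Eq.~(\ref{nn}), with probability $1-o(1)$ one of the commuting oscillators $\hat r_x^2$, $\hat r_y^2$ is at most $Lr^2$. Projecting on this event leaves a vector of Schmidt rank $O(Lr^2/\hbar)=O(L\Lambda)$. Lemma \ref{rank} applies.

\emph{Entropy in (c).} In the original coordinates let $H_1=2p_x^2+(2+\alpha)x^4$. Then
\[
H-H_1=(p_y^2-p_x^2)+(y^2-x^2)\bigl[y^2+(1+\alpha)x^2\bigr],
\]
which is $O(r_{\tilde x}r_{\tilde y})$ near the energy shell. Equation (\ref{nn}) gives $\|(H_1-E)\psi\|^2\le C\hbar$. So $\psi$ lies, up to $o(1)$, in the spectral subspace $|H_1-E|\le L\sqrt\hbar$. As an operator in $x$, $H_1$ has $O(L\hbar^{-1/2})$ levels there. Lemma \ref{rank} applies again.

\emph{Entropy in (d).} Letting the order of the construction grow slowly gives a quasimode. Its transverse state $\chi(t)$ has width $O(r)$ about a periodic orbit on which $\nabla K=O(\omega)$. After removal of a phase depending only on $t$,
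\[
\|\partial_t\chi\|\le C\omega r/\hbar=O(\Lambda).
\]
All but $o(1)$ of its weight therefore lies in $O(L\Lambda)$ Fourier modes in $t$. Lemma \ref{rank} completes the proof.
\end{proof}

These results settle what happens to the minima of Ref.~\cite{ssl} at large $N$. At a pitchfork every eigenstate has entropy at least $(\frac13-o(1))\ln N$, however the channel states are labelled. On the stable side, at couplings tending to the same pitchfork, there are eigenstates with entropy $(\frac\kappa2+o(1))\ln N$ for arbitrarily small $\kappa$. The least entanglement in a neighborhood of the pitchfork is therefore not reached at the pitchfork. This does not contradict the numerical results. At $N\approx200$ the leading term is below $2$, and our theorems do not control corrections of that size.

\section{Conclusions}

We have bounded the entanglement of every highly excited eigenstate of the coupled quartic oscillator in terms of the stability of one periodic orbit. The coefficient of $\ln N$ in the bound rises monotonically through a pitchfork, from $0$ through $\frac13$ to $\frac12$. On the stable side the divergence is $-\frac12\ln|\delta|$. This and the critical value $\frac13\ln N$ are twice the corresponding ground state values in collective models. In contrast to those models, the entropy does not come down again beyond the bifurcation. Near separability at high energy is possible only where the channel orbit is linearly stable.

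Some questions remain open. Attainment by eigenstates was proved after a change of the coupling smaller than any prescribed power of $\hbar$. The unstable side of the crossover was attained only by quasimodes. We have not shown that the bound is attained at $\alpha=2$, at the anti-pitchfork points, or deep inside the higher unstable windows. A larger bound at the anti-pitchfork points would be the asymptotic counterpart of the maxima reported in Ref.~\cite{ssl}.

\end{document}
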